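\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\title[Carleson's problem for complex Hamiltonians]{Carleson's problem for Schr\"odinger equations with complex quadratic Hamiltonians}
\author{Claude}
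\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to the endpoint, the Sobolev regularity needed for almost everywhere convergence to the initial datum for every $L^2$ well-posed equation $\partial_tu+p(D)u=0$ of order two with constant complex coefficients. We do the same for Hamiltonians $p(x,\xi)$ of degree two with real part bounded below and non-degenerate principal part. The critical exponent is $r/(2r+2)$, $(2r+1)/(4r+4)$ or $1/2$, where $r$ is the rank of the dispersion on the space of undamped frequencies. The second family of exponents is new, and it occurs only when dispersion and dissipation are both present.
\end{abstract}

\keywords{Schr\"odinger equation, pointwise convergence, maximal estimate, degenerate dissipation, quadratic operator.
MSC 2020 codes: 42B25, 42B37, 35Q41, 35B65}

\maketitle

\section{Introduction}

This paper concerns the evolution equations generated by differential operators $p^w=p^w(x,D)$, $D=-i\partial_x$, whose Weyl symbol $p(x,\xi)$ is a complex polynomial of degree at most two on $T^*\R^d$. If $\re p$ is bounded below, then the Cauchy problem
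\begin{equation}\label{cp}
\left\{
\begin{array}{rl}
\partial_tu+p^w(x,D)u&=0,\qquad t\geq0,\quad x\in\R^d,\\
u(0,\cdot)&=f,
\end{array}
\right.
\end{equation}
is solved in $L^2(\R^d)$ by a semigroup $e^{-tp^w}$. For constant coefficients this condition is also necessary. The class contains the heat equation, the elliptic and non-elliptic Schr\"odinger equations, and equations that are dissipative in some directions and dispersive in others. We ask for which $s$ it is true that
\begin{equation}\label{ae}
\lim_{t\to0^+}e^{-tp^w}f(x)=f(x)\quad\text{almost everywhere, for all } f\in H^s(\R^d).
\end{equation}

For $p=i|\xi|^2$ this is the problem of Carleson \cite{Carleson}. In dimension one the answer is $s\geq1/4$ \cite{Carleson,DK}. Sj\"olin \cite{Sjolin1} and Vega \cite{Vega} proved that $s>1/2$ suffices in every dimension, and Bourgain \cite{Bourgain} showed that $s\geq d/(2d+2)$ is necessary. Convergence for $s>d/(2d+2)$ was proved by Du, Guth and Li \cite{DGL} in the plane and by Du and Zhang \cite{DZ} for $d\geq3$. The endpoint has been announced in \cite{OpenAI}. If $|\xi|^2$ is replaced by a non-degenerate indefinite form, the critical exponent becomes $1/2$, as found by Rogers, Vargas and Vega \cite{RVV}. At the other extreme, if $p=p(\xi)$ is a quadratic form with positive definite real part, then the kernel is dominated by a heat kernel and \eqref{ae} holds for $s=0$. To our knowledge, the exponent has not been determined when the dissipation acts in some directions only.

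Let $q(\xi)=q_1(\xi)+iq_2(\xi)$ be the part of $p$ that is homogeneous of degree two in $\xi$, where $q_j(\xi)=\br{Q_j\xi,\xi}$ and $Q_j$ is real and symmetric. Then $q_1\geq0$. We introduce the subspaces $K\subseteq N_0\subseteq N\subseteq\R^d$ given by
\begin{equation}\label{spaces}
N=\Ker Q_1,\qquad N_0=\{\xi\in N:\ Q_2\xi\perp N\},\qquad K=N\cap\Ker Q_2 .
\end{equation}
Thus $N$ is the space of undamped frequencies, $N_0$ is the radical of $q_2|_N$, and $r=\dim N-\dim N_0$ is the rank of $q_2|_N$. Set
\begin{equation}\label{sq}
s(q)=
\begin{cases}
\dfrac{r}{2r+2}&\text{if $q_2|_N$ is semidefinite and $N_0=K$ (type I)},\\[3mm]
\dfrac{2r+1}{4r+4}&\text{if $q_2|_N$ is semidefinite and $N_0\neq K$ (type II)},\\[3mm]
\dfrac12&\text{if $q_2|_N$ is indefinite (type III)}.
\end{cases}
\end{equation}

Our main results are Theorems \ref{th1} and \ref{th2}. The first says that if $q$ is non-degenerate, then \eqref{ae} holds for $s>s(q)$ and fails for $s<s(q)$, whatever the other terms of $p$ may be. The second treats all equations with constant coefficients,
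$$
p(\xi)=q(\xi)+\br{b,\xi}+c,
$$
with no assumption of non-degeneracy. The critical exponent is $s(q)$ if $b\perp K$, and it is $1/2$ otherwise. In Corollary \ref{co1} we show that $2s(q)$ is the critical exponent for the global maximal estimate for $e^{-tq(D)}$. We do not treat the endpoints. When $q$ is degenerate and $p$ depends on $x$, we prove only that $s\geq s(q)$ is necessary.

All three types occur for the hyperbolic Schr\"odinger equation with viscosity in one direction $\omega\neq0$,
\begin{equation}\label{hyp}
\partial_tu=i(\partial_1^2+\dots+\partial_{d-1}^2-\partial_d^2)u+\br{\omega,\partial_x}^2u,\qquad d\geq3 .
\end{equation}
Its critical exponent is
\begin{equation}\label{three}
\frac{d-1}{2d},\qquad\frac{2d-3}{4d-4},\qquad\frac12,
\end{equation}
according as $\omega$ is timelike, lightlike or spacelike. The middle value is not the exponent of the equation obtained by discarding the damped frequencies. At frequency $\lambda$ the relevant times are of size $1/\lambda$, so the frequencies within distance $\lambda^{1/2}$ of $N$ survive. For type II this neighborhood of $N$ contains approximate null vectors of $q_2$ with components of the three sizes $\lambda^{1/2}$, $\lambda^{3/4}$ and $\lambda$, and these vectors raise the exponent.

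The positive results rest on the Schr\"odinger maximal estimate of \cite{KPV,DGL,DZ}, which we use in $r$ variables and on time intervals whose length depends on the distance from the frequency to $N$. This controls $e^{-tq(D)}$ at frequency $\lambda$ up to time $1/\lambda$, the time scale singled out by Lee \cite{Lee}. We then join such intervals by a local smoothing estimate, as Staffilani and Tataru \cite{StT} did for Strichartz estimates. The smoothing estimate is proved by a commutator argument of the kind used by Doi \cite{Doi}. For the negative results we follow the scheme of Bourgain \cite{Bourgain}, in the form given by Luc\`a and Rogers \cite{LR}, which uses the lattice solutions of \cite{BBCRV}. We replace the travelling wave packet of that scheme by an arithmetic progression of frequencies along one of the approximate null vectors just mentioned.

Dissipation has been studied in Carleson's problem through the operators with complex time $e^{(it+t^\gamma)\Delta}$, by Sj\"olin \cite{Sjolin2} and Bailey \cite{Bailey} on the line and by Wang and Wang \cite{WW} in higher dimensions. There the damping is the same in all directions. See also \cite{Dewan} for divergence sets of dispersive-dissipative equations. Real quadratic potentials are treated in \cite{ST,LeeR,CLV}, and the special Hermite operator in \cite{JKS}. The propagators in these four papers are unitary.

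Section \ref{prelim} lists the results that we quote. In Section \ref{formulation} we describe the semigroup, give \eqref{ae} a precise meaning and put $q$ in normal form. Sections \ref{maxsec} and \ref{smoothsec} contain the maximal and smoothing estimates, and Section \ref{divsec} the counterexamples. The main results are proved in Section \ref{mainsec} and applied to specific equations in Section \ref{examples}.

\section{Preliminaries}\label{prelim}

We write $\br{x,\xi}=\sum x_j\xi_j$ and $\br x=(1+|x|^2)^{1/2}$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\cS$ is the Schwartz space. The notation $A\lesssim B$ means $A\leq CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The polarized form of a quadratic form $q$ is $q(\cdot,\cdot)$, so that $q(\xi,\xi)=q(\xi)$. The Poisson bracket is $\{a,b\}=\br{\partial_\xi a,\partial_xb}-\br{\partial_xa,\partial_\xi b}$. We use the following three results.

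\subsection*{The Schr\"odinger maximal estimate}
If $r\geq1$ and $\sigma>r/(2r+2)$, then
\begin{equation}\label{DZ}
\Big\|\sup_{0\leq t\leq1}|e^{it\Delta}g|\Big\|_{L^2([0,1]^r)}\lesssim\|g\|_{H^\sigma(\R^r)} .
\end{equation}
See \cite[Theorem 2.5]{KPV} for $r=1$, \cite{DGL} for $r=2$ and \cite[Theorem 1.2]{DZ} for $r\geq3$.

\subsection*{The Weyl calculus}
With $X=(x,\xi)$, let $S(M)$ be the class of symbols such that
$$
|\partial_x^\alpha\partial_\xi^\beta a(X)|\lesssim M(X)\br x^{-|\alpha|}\br X^{-|\beta|}\quad\text{for all }\alpha,\beta .
$$
The metric $\br x^{-2}dx^2+\br X^{-2}d\xi^2$ is slowly varying and temperate, with Planck function $(\br x\br X)^{-1}$. Hence $a^w$ is bounded on $L^2$ if $a\in S(1)$, and the Fefferman--Phong inequality
\begin{equation}\label{FP}
(a^wu,u)\geq-C\|u\|^2,\qquad u\in\cS,
\end{equation}
holds if $0\leq a\in S(\br X^2)$ \cite[Theorems 18.6.3 and 18.6.8]{H1}.

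\subsection*{Banach's principle}
Let $T_k:H^s\to L^2$, $k\geq1$, be bounded linear operators and let $E$ be a cube. If $\sup_k|T_kf|<\infty$ almost everywhere in $E$ for each $f\in H^s$, then \cite[Chapter 1]{Garsia}
\begin{equation}\label{banach}
\sup_{\|f\|_{H^s}\leq1}\big|\{x\in E:\ \sup\nolimits_k|T_kf(x)|\geq A\}\big|\longrightarrow0,\qquad A\to\infty .
\end{equation}

\section{The semigroup and the normal form of the principal part}\label{formulation}

From now on $p$ is a polynomial of degree at most two with real part bounded below. Adding a constant to $p$ multiplies the solution by an exponential in $t$, so we may assume $\re p\geq0$. Then $\re p$ is a sum of squares of real affine functions, and hence $(\re p)^w\geq0$. It follows that a solution $u\in C^1([0,\infty);\cS)$ of \eqref{cp} satisfies $\|u(t)\|\leq\|f\|$ and is unique.

Such a solution exists for each $f\in\cS$. If $p$ is a quadratic form, the semigroup is constructed in \cite[pp.~425--426]{H2}, and it is strongly continuous on $\cS$ by \cite{Wahlberg}. The equation then gives $u\in C^1([0,\infty);\cS)$. In general we homogenize (cf.\ \cite{H2,Bernier}). The function $x_0^2\,p(x/x_0,\xi/x_0)$ is a quadratic form on $T^*\R^{d+1}$ with non-negative real part, and its quantization contains no derivative in $x_0$. Restricting its solutions to $x_0=1$ gives those of \eqref{cp}. We write $U(t)=e^{-tp^w}$ for the solution operator, extended to $L^2$ by continuity.

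\begin{lem}\label{egorov}
Let $A_p\ell=i\{p,\ell\}$, a linear map on the space of complex affine functions $\ell(x,\xi)$. Then $U(t)\ell^w=(e^{tA_p}\ell)^wU(t)$ on $\cS$ for $t\geq0$.
\end{lem}

\begin{proof}
Since $[p^w,\ell^w]=-(A_p\ell)^w$, the function $(e^{tA_p}\ell)^wU(t)f$ solves \eqref{cp} with initial datum $\ell^wf$.
\end{proof}

\begin{defn}
We say that $p$ has property $(\mathrm C_s)$ if there is $T>0$ such that
\begin{equation}\label{Cs}
\Big\|\sup_{0\leq t\leq T}|U(t)f|\Big\|_{L^2(B)}\leq C_B\|f\|_{H^s},\qquad f\in\cS,
\end{equation}
for every ball $B$. It has property $(\mathrm D_s)$ if there are $f\in H^s$ and $t_k\to0^+$ such that $\limsup_k|U(t_k)f|=\infty$ on a set of positive measure. It has \emph{critical exponent} $s_c$ if $(\mathrm C_s)$ holds for $s>s_c$ and $(\mathrm D_s)$ holds for $0\leq s<s_c$.
\end{defn}

Property $(\mathrm C_s)$ implies \eqref{ae}. Indeed, let $f\in H^s$ and take $f_j\in\cS$ with $\|f-f_j\|_{H^s}\leq2^{-j}$. By \eqref{Cs}, for almost every $x$ the functions $U(t)f_j(x)$ converge uniformly in $t\in[0,T]$. The limit is continuous in $t$, and for each $t$ it represents $U(t)f$. Property $(\mathrm D_s)$ excludes \eqref{ae} for every choice of representatives.

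Both properties, the type of $q$ and the number $r$ are invariant under linear changes of variables in $\R^d$. They are also invariant under complex conjugation of the equation, which replaces $p(x,\xi)$ by $\overline{p(x,-\xi)}$ and $q_2$ by $-q_2$.

\begin{lem}\label{normal}
Let $q$ be of type {\rm I} or {\rm II}. After a linear change of variables, and possibly a conjugation, we have $\xi=(\theta,\eta,\zeta)$ with $\eta\in\R^r$ and
\begin{equation}\label{nf}
q(\xi)=|\theta|^2+i\big(|\eta|^2+\br{\theta,G\zeta}+\beta(\theta)\big),
\end{equation}
where $G$ is a real matrix and $\beta$ is a real quadratic form. The type is {\rm I} if and only if $G=0$.
\end{lem}

\begin{proof}
We may assume $q_2|_N\geq0$. Write $N=N_+\oplus N_0$, so that $q_2$ is positive definite on $N_+$. The $q_2$-orthogonal space of $N_+$ in $\R^d$ is a complement of $N_+$ and contains $N_0$. Write it as $W\oplus N_0$. Then $\R^d=W\oplus N_+\oplus N_0$, and $q_1$ is positive definite on $W$. Suitable coordinates on the three summands, any of which may be zero, give \eqref{nf}. In these coordinates $K=\{(0,0,\zeta):G\zeta=0\}$.
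\end{proof}

Finally, $q$ is non-degenerate if and only if $K=\{0\}$. In fact, if $z\in\mathbb C^d$ and $(Q_1+iQ_2)z=0$, then $\br{Q_1z,\overline z}=0$, whence $Q_1z=Q_2z=0$.

\section{Maximal estimates for the principal part}\label{maxsec}

We begin with a well-known consequence of \eqref{DZ}.

\begin{lem}\label{free}
Let $r\geq1$, $\sigma>r/(2r+2)$ and $L\geq1$. If $\wh g$ is supported in the unit ball of $\R^r$, then
$$
\Big\|\sup_{0\leq t\leq L}|e^{it\Delta}g|\Big\|_{L^2(\R^r)}\lesssim L^\sigma\|g\| .
$$
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty$ be equal to one on the unit ball. By scaling and translation, \eqref{DZ} gives
$$
\Big\|\sup_{0\leq t\leq L^2}|e^{it\Delta}\psi(D)h|\Big\|_{L^2(E)}\lesssim L^\sigma\|h\|,\qquad h\in L^2,
$$
for each cube $E$ of side $L$. Integration by parts shows that the convolution kernel of $e^{it\Delta}\psi(D)$ is $O(\br y^{-r-1})$ for $|y|\geq CL$ and $0\leq t\leq L$, if $C$ is large. So if $E^*$ is the $CL$-neighborhood of $E$, then for these $t$
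$$
|e^{it\Delta}g|\lesssim|e^{it\Delta}\psi(D)(1_{E^*}g)|+\br\cdot^{-r-1}*|g|\quad\text{on }E .
$$
We square, integrate and sum over a tiling by such cubes.
\end{proof}

The exponent \eqref{sq} arises in the next result.

\begin{prop}\label{unit}
Let $s>s(q)$ and $R\geq1$. If $\wh f$ is supported in the unit ball of $\R^d$, then
$$
\Big\|\sup_{0\leq t\leq R}|e^{-tq(D)}f|\Big\|\lesssim R^s\|f\| .
$$
\end{prop}

\begin{proof}
For any $q$ and any integer $j\geq0$, Taylor expansion gives
$$
\Big\|\sup_{j\leq t\leq j+1}|e^{-tq(D)}f|\Big\|\leq\sum_{k\geq0}\frac1{k!}\|q(D)^ke^{-jq(D)}f\|\lesssim\|f\| .
$$
Summing the squares over $j\leq R$, we get the bound $R^{1/2}\|f\|$. This settles type III.

Now let $q$ have the form \eqref{nf}. By homogeneity it is harmless that the change of variables distorts the unit ball. Put
$$
\rho(\xi)=q(\xi)-i|\eta|^2,\qquad \nu=2\ \text{ for type I},\qquad\nu=1\ \text{ for type II}.
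$$
Let $\mu_0$ be the power of two in $(R^{-1/2}/2,R^{-1/2}]$. We split $f=\sum f_\mu$ over the powers of two $\mu\in[\mu_0,1]$. Here $\wh f_{\mu_0}$ is the restriction of $\wh f$ to $|\theta|\leq\mu_0$, and for $\mu>\mu_0$ the function $\wh f_\mu$ is its restriction to $\mu/2<|\theta|\leq\mu$. Then
\begin{equation}\label{two}
|\rho|\lesssim\mu^\nu\ \text{ on }\supp\wh f_\mu,\qquad
\|e^{-tq(D)}f_\mu\|^2\lesssim e^{-t\mu^2/2}\|f\|^2\ \text{ for }0\leq t\leq R .
\end{equation}
For $\mu=\mu_0$ the second bound holds because $t\mu_0^2\leq1$.

Fix $\mu$ and set $L=\mu^{-\nu}\geq1$. If $y\in\R^r$ is the variable dual to $\eta$, then
$$
e^{-(jL+\tau)q(D)}f_\mu=\sum_{k\geq0}\frac{(-\tau)^k}{k!}\,e^{i\tau\Delta_y}\rho(D)^ke^{-jLq(D)}f_\mu .
$$
Let $\sigma>r/(2r+2)$. We apply Lemma \ref{free} to each term, as a function of $y$ with the other variables fixed. (For $r=0$ the operator $e^{i\tau\Delta_y}$ is the identity.) Since $L|\rho|\lesssim1$ on the Fourier support, the series can be summed, and
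$$
\Big\|\sup_{0\leq\tau\leq L}|e^{-(jL+\tau)q(D)}f_\mu|\Big\|\lesssim L^\sigma\|e^{-jLq(D)}f_\mu\| .
$$
We sum the squares over $0\leq j\leq R/L$ and use \eqref{two}. As $L\mu^2\leq1$, we have $\sum_je^{-jL\mu^2/2}\lesssim(L\mu^2)^{-1}$. Therefore
$$
\Big\|\sup_{0\leq t\leq R}|e^{-tq(D)}f_\mu|\Big\|\lesssim\mu^{-\nu\sigma-(2-\nu)/2}\|f\| .
$$
The sum over $\mu$ is a geometric series, bounded by a constant times
$$
R^{\nu\sigma/2+(2-\nu)/4}\|f\| .
$$
The exponent is $\sigma$ for type I and $\sigma/2+1/4$ for type II. In both cases it tends to $s(q)$ as $\sigma\to r/(2r+2)$.
\end{proof}

From this we deduce an estimate for functions that satisfy the equation only up to an error.

\begin{prop}\label{transfer}
Let $s>s(q)$ and $0<T\leq1$. If $v\in C^1([0,T];\cS)$ and $F=(\partial_t+q(D))v$, then
$$
\Big\|\sup_{0\leq t\leq T}|v(t)|\Big\|\lesssim\|v(0)\|_{H^s}+\|v\|_{L^2([0,T];H^{s+1/2})}+\|F\|_{L^2([0,T];H^{s-1/2})} .
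$$
\end{prop}

\begin{proof}
Take $s(q)<\sigma<s$. For $\lambda=1,2,4,\dots$, let $v_\lambda$ and $F_\lambda$ be the parts of $v$ and $F$ with frequencies $\lambda/2<|\xi|\leq\lambda$, or $|\xi|\leq1$ if $\lambda=1$. Put $\cM g=\sup_{0\leq\tau\leq2/\lambda}|e^{-\tau q(D)}g|$. Proposition \ref{unit} with $R=2\lambda$ and scaling give $\|\cM g\|\lesssim\lambda^\sigma\|g\|$ when $\wh g$ is supported in $|\xi|\leq\lambda$.

Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_\lambda$ of length $T/\lambda$, and put $I_0=\emptyset$ and $t_1=0$. For $j\geq2$ choose $t_j\in I_{j-1}$ with
$$
\|v_\lambda(t_j)\|^2\leq\frac\lambda T\int_{I_{j-1}}\|v_\lambda(t)\|^2\,dt .
$$
Duhamel's formula with initial time $t_j$ yields
$$
\sup_{t\in I_j}|v_\lambda(t)|\leq\cM v_\lambda(t_j)+\int_{I_{j-1}\cup I_j}\cM F_\lambda(\tau)\,d\tau .
$$
We take $L^2$ norms, apply the Cauchy--Schwarz inequality in $\tau$, and sum the squares over $j$. This gives
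$$
\Big\|\sup_{0\leq t\leq T}|v_\lambda(t)|\Big\|^2\lesssim\lambda^{2\sigma}\Big(\|v_\lambda(0)\|^2+\int_0^T\big(\lambda\|v_\lambda\|^2+\lambda^{-1}\|F_\lambda\|^2\big)\,dt\Big).
$$
The result follows because $\sum_\lambda\lambda^{\sigma-s}<\infty$.
\end{proof}

\section{Local smoothing}\label{smoothsec}

To apply Proposition \ref{transfer} to solutions of \eqref{cp}, we need a local gain of half a derivative. Dissipation provides it away from $N$, and dispersion provides it away from $\Ker Q_2$.

\begin{prop}\label{smoothing}
Let $q$ be non-degenerate. There is $T\in(0,1]$ such that for $0\leq s\leq1$ and real-valued $\chi\in C_c^\infty(\R^d)$,
$$
\|\chi U(t)f\|_{L^2([0,T];H^{s+1/2})}\lesssim\|f\|_{H^s},\qquad f\in\cS .
$$
\end{prop}

\begin{proof}
Write $u=U(t)f$. We first treat $s=0$, with any $T\leq1$. Let
$$
a(x,\xi)=\frac{\br{x,Q_2\xi}}{\br x\br X}\in S(1).
$$
We have $\partial_\xi\im p=2Q_2\xi+O(\br x)$ and $\partial_x\im p=O(\br X)$, while $\partial_xa=O(\br x^{-1})$ and $\partial_\xi a=O(\br X^{-1})$. Hence $\{\im p,a\}=2\br{Q_2\xi,\partial_xa}+O(1)$. Moreover
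$$
\br{Q_2\xi,\partial_xa}=\frac{\br x^2|Q_2\xi|^2-\br{x,Q_2\xi}^2}{\br x^3\br X}-\frac{\br{x,Q_2\xi}^2}{\br x\br X^3},
$$
and the last term is bounded. By the Cauchy--Schwarz inequality,
\begin{equation}\label{escape}
\{\im p,a\}\geq\frac{2|Q_2\xi|^2}{\br x^3\br X}-C .
\end{equation}

Set $m=1+\sup|a|-a\geq1$. Then $\frac d{dt}(m^wu,u)=-(w^wu,u)$, where $w$ is the real Weyl symbol of $\overline p^{\,w}m^w+m^wp^w$. Since $p$ has degree at most two, the composition formula stops at second order:
$$
w=2m\re p+\{\im p,a\}+w_0 .
$$
Here $w_0$ is a linear combination of second derivatives of $a$ with constant coefficients. Thus $w_0\in S(1)$ and $w\in S(\br X^2)$, and $w$ is bounded below by \eqref{escape}.

For $x\in\supp\chi$ we have $\br X\asymp\br\xi$ and
$$
\re p\geq\br\xi^{-1}\re p\geq\br\xi^{-1}q_1(\xi)-C .
$$
Since $K=\{0\}$, the form $q_1(\xi)+|Q_2\xi|^2$ is positive definite. With \eqref{escape} this shows that, for some $c>0$,
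$$
w-c\chi(x)^2\br\xi+C\geq0\quad\text{on }T^*\R^d .
$$
We apply \eqref{FP} to this symbol. As $(\chi^2\br\xi)^w-\chi\br D\chi$ is bounded on $L^2$, we obtain
$$
c\|\chi u\|_{H^{1/2}}^2\leq-\frac d{dt}(m^wu,u)+C\|u\|^2 .
$$
Integration in $t$ proves the case $s=0$, because $m^w$ is bounded and $\|u\|\leq\|f\|$.

Next we apply Lemma \ref{egorov} with $\ell=\xi_j$. It gives
$$
U(t)D_jf=\sum_{k=1}^da_{jk}(t)D_ku+\ell_j(t,x)u,
$$
where $\ell_j$ is affine in $x$, all coefficients are continuous in $t$, and $(a_{jk}(0))$ is the identity matrix. Choose $T$ so that this matrix is invertible on $[0,T]$. Then $\chi D_ku$ is a combination of the functions $\chi U(t)D_jf$, $\chi x_ju$ and $\chi u$, with bounded coefficients depending only on $t$. By the case $s=0$, each of these has norm $O(\|f\|_{H^1})$ in $L^2([0,T];H^{1/2})$, and so has $(D_k\chi)u$. This proves the case $s=1$. The remaining cases follow by interpolation.
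\end{proof}

\section{Wave packets and divergence}\label{divsec}

In this section $q$ may be degenerate. We fix $\fy\in\cS$ with $\fy(0)=1$ and with $\wh\fy$ supported in $|\xi|<1/2$. For a finite set $\Omega\subseteq\R^d$ we put
$$
f_\Omega(x)=\fy(x)\sum_{\xi\in\Omega}e^{i\br{x,\xi}} .
$$

\begin{lem}\label{criterion}
Let $E$ be a cube and $\sigma>0$. Suppose that for each large $\lambda$ there are finite sets $\Omega_\lambda\subseteq\R^d$ and $\cT_\lambda\subseteq(0,\infty)$ with the following properties, the constants being independent of $\lambda$.
\begin{enumerate}
\item The points of $\Omega_\lambda$ have norm $O(\lambda)$ and mutual distances at least one, and $\#\Omega_\lambda\gtrsim\lambda^{2\sigma}$.
\item $\max\cT_\lambda\to0$ as $\lambda\to\infty$.
\item $\max_{t\in\cT_\lambda}|U(t)f_{\Omega_\lambda}|\gtrsim\#\Omega_\lambda$ on a subset of $E$ of measure $\gtrsim1$.
\end{enumerate}
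Then $(\mathrm D_s)$ holds for $0\leq s<\sigma$.
\end{lem}

\begin{proof}
The terms of $f_{\Omega_\lambda}$ have disjoint Fourier supports, so $\|f_{\Omega_\lambda}\|_{H^s}\lesssim\lambda^s(\#\Omega_\lambda)^{1/2}$. The maximum in (3) is therefore $\gtrsim\lambda^{\sigma-s}\|f_{\Omega_\lambda}\|_{H^s}$ on a set of measure $\gtrsim1$. The union of the sets $\cT_{2^j}$ can be listed as a sequence $t_k\to0$. Then \eqref{banach} fails for $T_k=U(t_k)$, and Banach's principle gives $(\mathrm D_s)$.
\end{proof}

The next lemma shows that the terms of $p$ other than $q$ have little effect on a single wave packet when $t\lambda$ is small.

\begin{lem}\label{packet}
Let $C_0>0$. Uniformly for $\lambda\geq1$, $0\leq t\leq1/\lambda$, $x\in\R^d$, and $\xi\in\R^d$ with $|\xi|\leq C_0\lambda$ and $q_1(\xi)\leq C_0\lambda$, we have
$$
U(t)\big(e^{i\br{\cdot,\xi}}\fy\big)(x)=e^{i\br{x,\xi}-tq(\xi)}\big(\fy(x)+O(t\lambda)\big).
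$$
\end{lem}

\begin{proof}
Put $p_\xi(x,\eta)=p(x,\xi+\eta)-q(\xi)$ and $V(t)=e^{-tp_\xi^w}$. The left-hand side equals $e^{i\br{x,\xi}-tq(\xi)}V(t)\fy(x)$, and
$$
V(t)\fy-\fy=-\lambda\int_0^tV(\tau)\psi\,d\tau,\qquad\psi=\lambda^{-1}p_\xi^w\fy .
$$
All coefficients of $p_\xi$ are $O(\lambda)$. Hence $\psi$ stays in a bounded subset of $\cS$, and the maps $e^{-\tau A_{p_\xi}}$ are uniformly bounded for $\tau\leq1/\lambda$. By Lemma \ref{egorov},
$$
D^\alpha V(\tau)\psi=V(\tau)\ell_1^w\cdots\ell_{|\alpha|}^w\psi
$$
for affine functions $\ell_j$ with uniformly bounded coefficients. Since $\re p_\xi\geq-C_0\lambda$, the operator norm of $V(\tau)$ on $L^2$ is at most $e^{C_0}$. So $V(\tau)\psi$ is uniformly bounded in each Sobolev space, and therefore in $L^\infty$.
\end{proof}

We also need a covering lemma on $\T^n=\R^n/\Z^n$. It takes the place of the ergodic lemma of \cite{LR}.

\begin{lem}\label{cover}
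Let $S\subseteq\T^n$ be a Borel set and let $m$ be an integer with $m|S|\geq1$. There is $\alpha\in[0,1)^n$ such that the union of the sets $S+j\alpha$, over any $m$ consecutive integers $j$, has measure at least $1/2$.
\end{lem}

\begin{proof}
By translation it suffices to consider $1\leq j\leq m$. Let $y$ and $\alpha$ be independent and uniformly distributed on $\T^n$, and let $Y$ be the number of $j$ with $y-j\alpha\in S$. The points $y-j\alpha$ are uniformly distributed and pairwise independent, since an integer matrix with non-zero determinant preserves Haar measure. Hence $\mathbb EY=m|S|$ and $\mathbb EY^2\leq m|S|+(m|S|)^2\leq2(\mathbb EY)^2$. By the Cauchy--Schwarz inequality $\mathbb P(Y>0)\geq1/2$, and Fubini's theorem gives the desired $\alpha$.
\end{proof}

The following construction covers all three types.

\begin{prop}\label{construction}
Suppose that $q(\xi',\xi'')=q'(\xi')+i|\xi''|^2$ for $(\xi',\xi'')\in\R^{d-n}\times\R^n$, where $n\geq0$. Let $0<\gamma\leq1$, with $\gamma<1$ if $n\geq1$. Suppose that there is $e\in\R^{d-n}$ with $\re q'(e)=0$, and that for each $\lambda\geq1$ there is $v\in\R^{d-n}$ with
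\begin{equation}\label{null}
|v|\lesssim\lambda,\qquad|q'(v)|\lesssim\lambda,\qquad q'(e,v)=i\lambda^\gamma .
\end{equation}
Then the hypotheses of Lemma \ref{criterion} hold with $\cT_\lambda\subseteq(0,1/\lambda]$ and
$$
\sigma=\frac12-\frac{1-\gamma}{n+2}.
$$
\end{prop}

\begin{proof}
Let $\delta\in(0,1/2)$ be a small constant, let $E=[0,\delta]^d$, and let $\lambda$ be large depending on $\delta$. Define
$$
M=\Big\lfloor\frac{\delta\lambda^\gamma}4\Big\rfloor,\qquad
L=\Big(\frac{\delta^{n+1}\lambda^{1-\gamma}}{4\pi}\Big)^{1/(n+2)},\qquad
h=\frac\lambda L,\qquad m=\big\lceil(L/\delta)^n\big\rceil .
$$
As $\lambda\to\infty$ we have $M,h\to\infty$, and $L\to\infty$ if $n\geq1$. Choose $\alpha$ by Lemma \ref{cover} for $S=[0,\delta/L]^n$. If $n=0$, then $m=1$, and everything below that involves $\alpha$, $l$ or $x''$ is to be omitted. Set
\begin{align*}
\Omega_\lambda&=\Big\{\Big(\lambda e+\frac kMv,\ h\Big(l+\frac\alpha2\Big)\Big):\ k=1,\dots,M,\quad l\in\Z^n\cap[0,L]^n\Big\},\\
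\cT_\lambda&=2\pi h^{-2}\Z\cap(0,\delta/\lambda].
\end{align*}
The last condition in \eqref{null} implies $|v|\gtrsim\lambda^\gamma$, so $|v|/M\geq1$ if $\delta$ is small. Thus the points of $\Omega_\lambda$ have mutual distances at least one, and
$$
\#\Omega_\lambda\geq ML^n\geq c_\delta\,\lambda^{\gamma+n(1-\gamma)/(n+2)}=c_\delta\,\lambda^{2\sigma}.
$$
By \eqref{null},
\begin{equation}\label{expand}
q'\Big(\lambda e+\frac kMv\Big)=\lambda^2q'(e)+2i\,\frac kM\lambda^{1+\gamma}+O(\lambda).
\end{equation}
In particular $|\xi|\leq C_0\lambda$ and $q_1(\xi)\leq C_0\lambda$ on $\Omega_\lambda$, with $C_0$ independent of $\delta$ and $\lambda$. It remains to verify condition (3) of Lemma \ref{criterion}.

Call $x=(x',x'')\in E$ good if there is $t=2\pi j/h^2\in\cT_\lambda$ such that
\begin{gather}
\br{x',v}-2t\lambda^{1+\gamma}\in2\pi M\Z+[-\delta,\delta],\label{good1}\\
\frac{hx''}{2\pi}-j\alpha\in\Z^n+[0,\delta/L]^n.\label{good2}
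\end{gather}
For such $x$ and $t$, and for $\xi\in\Omega_\lambda$, formula \eqref{expand} gives
\begin{align*}
i\br{x,\xi}-tq(\xi)={}&i\Phi+i\frac kM\big(\br{x',v}-2t\lambda^{1+\gamma}\big)\\
&+2\pi i\Big\langle l,\frac{hx''}{2\pi}-j\alpha\Big\rangle-2\pi ij|l|^2+O(\delta),
\end{align*}
where $\Phi$ is real and independent of $k$ and $l$. By \eqref{good1} and \eqref{good2} this equals $i\Phi+O(\delta)$ modulo $2\pi i\Z$. Also $\fy(x)=1+O(\delta)$ and $t\lambda\leq\delta$. By Lemma \ref{packet}, each term of $U(t)f_{\Omega_\lambda}(x)$ is $e^{i\Phi}(1+O(\delta))$. The implied constants do not depend on $\delta$, so we can fix $\delta$ such that
$$
|U(t)f_{\Omega_\lambda}(x)|\geq\tfrac12\#\Omega_\lambda .
$$

Finally we estimate the measure of the set of good points. Fix $x'\in[0,\delta]^{d-n}$. As $t$ runs through $(0,\delta/\lambda]$, the number $2t\lambda^{1+\gamma}$ runs through an interval of length $2\delta\lambda^\gamma\geq8M>2\pi M+2\delta$. Hence \eqref{good1} holds on a closed subinterval of $(0,\delta/\lambda]$ of length $\delta\lambda^{-1-\gamma}$. The ratio of this length to the spacing of $\cT_\lambda$ is
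$$
\frac{\delta\lambda^{-1-\gamma}h^2}{2\pi}=\frac{\delta\lambda^{1-\gamma}}{2\pi L^2}=2(L/\delta)^n\geq m .
$$
So \eqref{good1} holds for $m$ consecutive values of $j$. If $n=0$, every point is therefore good. If $n\geq1$, the set of $x''$ that satisfy \eqref{good2} for one of these $j$ has period $2\pi/h$ in each variable, and it has density at least $1/2$ by the choice of $\alpha$. For large $\lambda$ it meets $[0,\delta]^n$ in a set of measure at least $\delta^n/4$. The good points thus form a set of measure at least $\delta^d/4$.
\end{proof}

\begin{cor}\label{lower}
Property $(\mathrm D_s)$ holds for $0\leq s<s(q)$.
\end{cor}

\begin{proof}
We may assume $s(q)>0$. It suffices to apply Proposition \ref{construction} with $\sigma=s(q)$. For types I and II we use \eqref{nf}. For type II we have $G\neq0$, and we fix $\theta_0$ and $\zeta_0$ with $\br{\theta_0,G\zeta_0}=-1$.

\emph{Type I, $r\geq1$.} Let $\xi'=(\theta,\eta_1,\zeta)$ and $\xi''=(\eta_2,\dots,\eta_r)$, so that $n=r-1$. Take $e=(0,1,0)$ and $v=\lambda^{1/2}e$. Then \eqref{null} holds with $\gamma=1/2$, and $\sigma=r/(2r+2)$.

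\emph{Type II, $r\geq1$.} With the same splitting and the same $e$, take
$$
v=(\lambda^{1/2}\theta_0,\ \lambda^{3/4},\ \lambda\zeta_0).
$$
The terms of size $\lambda^{3/2}$ in $q'(v)$ cancel:
$$
q'(v)=\lambda|\theta_0|^2+i\big(\lambda^{3/2}-\lambda^{3/2}+\lambda\beta(\theta_0)\big),\qquad q'(e,v)=i\lambda^{3/4}.
$$
Thus \eqref{null} holds with $\gamma=3/4$, and $\sigma=(2r+1)/(4r+4)$.

\emph{Type II, $r=0$.} Here $\xi=(\theta,\zeta)$. Take $n=0$, $e=(0,\zeta_0)$ and $v=(-2\lambda^{1/2}\theta_0,0)$. Then $\gamma=1/2$ and $\sigma=1/4$.

\emph{Type III.} Choose $e,\tilde e\in N$ with $q_2(e)=1$, $q_2(\tilde e)=-1$ and $q_2(e,\tilde e)=0$. Take $n=0$ and $v=\lambda(e+\tilde e)$. Then $q(v)=0$, $\gamma=1$ and $\sigma=1/2$.
\end{proof}

\section{The critical exponent}\label{mainsec}

We now combine the preceding sections, starting with Hamiltonians that may depend on $x$.

\begin{thm}\label{th1}
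Let $p(x,\xi)$ be a complex polynomial of degree at most two on $T^*\R^d$ with real part bounded below. If its principal part $q(\xi)$ is non-degenerate, then $p$ has the critical exponent $s(q)$ given by \eqref{sq}.
\end{thm}

\begin{proof}
By Corollary \ref{lower} we need only prove $(\mathrm C_s)$, and we may assume $s(q)<s\leq1$. Let $f\in\cS$, let $u=U(t)f$, and let $T$ be as in Proposition \ref{smoothing}. Choose real-valued $\chi,\chi_1\in C_c^\infty$ with $\chi=1$ on the ball $B$ and $\chi_1=1$ near $\supp\chi$. Then $v=\chi u$ satisfies
$$
(\partial_t+q(D))v=F,\qquad F=\big([q(D),\chi]-\chi(p^w-q(D))\big)\chi_1u .
$$
The operator acting on $\chi_1u$ has order at most one and coefficients in $C_c^\infty$. Hence
$$
\|v\|_{H^{s+1/2}}+\|F\|_{H^{s-1/2}}\lesssim\|\chi_1u\|_{H^{s+1/2}} .
$$
Now \eqref{Cs} follows from Propositions \ref{transfer} and \ref{smoothing}.
\end{proof}

For constant coefficients the non-degeneracy can be dropped. The terms of order one may then affect the answer.

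\begin{thm}\label{th2}
Let $p(\xi)=q(\xi)+\br{b,\xi}+c$ be any complex polynomial of degree at most two on $\R^d$ with real part bounded below, and let $K$ be given by \eqref{spaces}. The critical exponent of $p$ is $s(q)$ if $\br{b,\xi}=0$ for all $\xi\in K$. Otherwise it is $1/2$.
\end{thm}

\begin{proof}
Since $\re p$ is bounded below on $N$, we have $\re b\perp N$. In coordinates $\xi=(\xi',\xi'')$ such that $K=\{\xi'=0\}$, we can therefore write
$$
p(\xi)=p'(\xi')+i\br{b'',\xi''}
$$
with $b''$ real. The principal part of $p'$ is non-degenerate, and it has the same type and the same $r$ as $q$. If $K=\R^d$, then $p'$ is a constant and the estimates for $p'$ used below are trivial.

Suppose that $b''=0$. We apply the estimate \eqref{Cs} for $p'$, given by Theorem \ref{th1}, to $f(\cdot,x'')$. Integrating its square over $x''$ gives $(\mathrm C_s)$ for $s>s(q)$. Corollary \ref{lower} gives $(\mathrm D_s)$ for $s<s(q)$.

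Suppose from now on that $b''\neq0$. Then $U(t)$ is the composition of $e^{-tp'(D')}$ with a translation in $x''$. Let $\chi=\chi(x')$ be a real cutoff function. We apply Proposition \ref{smoothing} to $p'$ with $s=0$. Since $[\br{D'}^{1/2},\chi]$ is bounded on $L^2$, we obtain
\begin{equation}\label{partial}
\int_0^T\|\chi U(t)g\|^2\,dt\lesssim\|\br{D'}^{-1/2}g\|^2,\qquad g\in\cS .
\end{equation}
Let $\wh f$ be supported where $\br\xi\asymp\lambda$ and $\br{\xi'}\asymp\mu$, with $1\leq\mu\lesssim\lambda$. On this set $|p|\lesssim\mu^2+\lambda$. For $u=U(t)f$ we have
$$
\sup_{0\leq t\leq T}|u|^2\leq|f|^2+2\int_0^T|u|\,|\partial_tu|\,dt,\qquad\partial_tu=-U(t)p(D)f .
$$
By the Cauchy--Schwarz inequality and \eqref{partial},
$$
\Big\|\chi\sup_{0\leq t\leq T}|u|\Big\|^2\lesssim\Big(1+\frac{\mu^2+\lambda}\mu\Big)\|f\|^2\lesssim\lambda\|f\|^2 .
$$
A smooth dyadic decomposition involves $O(\log2\lambda)$ values of $\mu$ for each $\lambda$. Hence $(\mathrm C_s)$ holds for $s>1/2$.

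For the divergence, choose $\kappa\in K$ with $\br{b,\kappa}=i$, so that $p(\xi+\tau\kappa)=p(\xi)+i\tau$. Let $0<\ep<1$ and $M=\lfloor\lambda^{1-\ep}\rfloor$, and set
$$
\Omega_\lambda=\{k\lambda^\ep\kappa:\ k=1,\dots,M\},\qquad\cT_\lambda=\lambda^{-1}\Z\cap(0,8\lambda^{-\ep}].
$$
Then
$$
U(t)f_{\Omega_\lambda}(x)=U(t)\fy(x)\sum_{k=1}^Me^{ik\lambda^\ep(\br{x,\kappa}-t)} .
$$
For each $x$ there is $t\in\cT_\lambda$ within distance $1/(2\lambda)$ of $\br{x,\kappa}+2\pi\lambda^{-\ep}\Z$. For this $t$, every term of the sum has real part at least $\cos(1/2)$. Also $U(t)\fy\to\fy$ uniformly as $t\to0$. So Lemma \ref{criterion} applies on a small cube around the origin, with $\sigma=(1-\ep)/2$. Since $\ep$ is arbitrary, $(\mathrm D_s)$ holds for $0\leq s<1/2$.
\end{proof}

For the free Schr\"odinger equation, Rogers \cite{Rogers} showed that the global maximal estimate needs twice as many derivatives as the local one. The same is true of every complex quadratic form with non-negative real part.

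\begin{cor}\label{co1}
Let $q$ be a quadratic form on $\R^d$ with $\re q\geq0$. The estimate
$$
\Big\|\sup_{0\leq t\leq1}|e^{-tq(D)}f|\Big\|_{L^2(\R^d)}\lesssim\|f\|_{H^s},\qquad f\in\cS,
$$
holds for $s>2s(q)$ and fails for $0\leq s<2s(q)$.
\end{cor}

\begin{proof}
Let $\sigma>s(q)$. By scaling, Proposition \ref{unit} with $R=\lambda^2$ bounds the left-hand side by $C\lambda^{2\sigma}\|f\|$ when $\wh f$ is supported in $|\xi|\leq\lambda$. Dyadic summation gives the first claim.

For the second, take $p=q$ and let $f=f_{\Omega_\lambda}$ be the function used in Corollary \ref{lower}. It has frequencies $O(\lambda)$ and satisfies
$$
\Big\|\sup_{0\leq t\leq1/\lambda}|e^{-tq(D)}f|\Big\|\gtrsim\lambda^{s(q)}\|f\| .
$$
The estimate for $f(\lambda^{-1/2}\,\cdot)$ then implies $\lambda^{s(q)}\lesssim\lambda^{s/2}$.
\end{proof}

\section{Applications to specific equations}\label{examples}

\subsection{The Schr\"odinger equation with partial viscosity}

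For $0\leq k\leq d$, consider
$$
\partial_tu=i\Delta u+(\partial_1^2+\dots+\partial_k^2)u .
$$
Here $q_2=|\xi|^2$ is positive definite, so $q$ is of type I with $r=d-k$. The critical exponent is $(d-k)/(2d-2k+2)$, as for the free equation in the undamped variables.

\subsection{An equation of type II in the plane}

The equation
$$
\partial_tu=\partial_1^2u+i\partial_1\partial_2u
$$
has $q=\xi_1^2+i\xi_1\xi_2$. Then $N=N_0=\{0\}\times\R$ and $K=\{0\}$. Although $q$ vanishes identically on $N$, the critical exponent is $1/4$. It would be $0$ without the second term on the right, and $1/2$ without the first.

\subsection{The hyperbolic Schr\"odinger equation with viscosity}

For \eqref{hyp} we have $q_2=\xi_1^2+\dots+\xi_{d-1}^2-\xi_d^2$, $N=\omega^\perp$ and $K=\{0\}$. The form $q_2|_N$ is positive definite if $q_2(\omega)<0$. It is semidefinite of rank $d-2$ if $q_2(\omega)=0$, and indefinite if $q_2(\omega)>0$. These cases are of types I, II and III, which gives \eqref{three}. In dimension three the exponents are $1/3$, $3/8$ and $1/2$. For $d\geq4$ we have
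$$
\frac d{2d+2}<\frac{2d-3}{4d-4}<\frac12 .
$$
So a lightlike viscosity gives an exponent strictly between those of the elliptic and the hyperbolic Schr\"odinger equations in $\R^d$.

\subsection{Magnetic fields and complex potentials}

Let $A:\R^d\to\R^d$ be affine, and let $V$ be a complex polynomial of degree at most two with real part bounded below. The equation
$$
\partial_tu=i(\nabla-iA(x))^2u-V(x)u
$$
has the symbol $p=i|\xi-A(x)|^2+V(x)$. By Theorem \ref{th1} its critical exponent is $d/(2d+2)$. When $A=0$ and $V=|x|^2$, the semigroup maps $L^2$ into $\cS$ for all $t>0$ \cite[Theorem 1.2.1]{HP}. This smoothing does not lower the regularity needed for convergence to the initial datum.

\end{document}
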